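\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wP}{\widehat{P}}
\newcommand{\wX}{\widetilde{X}}

\begin{document}

\title{\bf Discrete circle domains and a discrete Koebe uniformization theorem for polyhedral surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete circle domain consists of finitely many disjoint round disks and a finite set of vertices, which lie outside the disks or on their boundary circles. Bobenko, Pinkall and Springborn proposed such domains as targets for discrete conformal maps of multiply connected triangulated surfaces, without an existence theorem. In this paper, we prove that every compact oriented polyhedral surface with boundary is discrete conformal to a discrete circle domain in the sphere, in a flat torus or in a closed hyperbolic surface, according to its genus. The circle domain is unique up to conformal maps of the ambient surface. Equivalently, every hyperbolic surface of finite area with geodesic boundary and at least one ideal point has a unique realization as a convex polyhedral surface in $\HH^3$ whose boundary lies on disjoint mirror planes. The proof expresses angles as weighted areas of Voronoi cells. This gives a concave variational principle and a combinatorial Ricci flow that converges for every initial value.
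\end{abstract}

\textbf{Keywords}: Discrete conformal structure; Circle domain; Rigidity; Hyperbolic polyhedra; Combinatorial Ricci flow

\section{Introduction}

Koebe \cite{Koebe} proved that every finitely connected planar domain is conformal to a domain bounded by circles and points, which is unique up to M\"obius transformations. The theorem extends to bordered Riemann surfaces of higher genus, with the circles drawn on a closed surface of constant curvature \cite{Maskit,HS}. This paper establishes the corresponding theorem for the discrete conformality generated by Luo's vertex scaling $l_{ij}\mapsto e^{(u_i+u_j)/2}l_{ij}$ \cite{Luo04}.

For closed surfaces the discrete theory is complete. Gu-Luo-Sun-Wu \cite{GLSW} and Gu-Guo-Luo-Sun-Wu \cite{GGLSW} proved the discrete uniformization theorem by combining vertex scaling with Delaunay flips. Through the correspondence of Bobenko-Pinkall-Springborn \cite{BPS}, it is equivalent to the realization of cusped hyperbolic surfaces by convex ideal polyhedra \cite{Rivin,Fillastre,Springborn}. Surfaces with boundary are usually treated by doubling \cite{SWGL,Campen}, which allows one to prescribe the curvature at the boundary vertices. Doubling does not place several boundary components on circles. Discrete maps to circle domains were introduced and computed on a fixed triangulation in \cite{BPS,BSS}, where a solution need not exist.

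Suppose $\Sigma$ is a compact connected oriented surface of genus $g$ with $m\geq0$ boundary components, and $V\subset\Sigma$ is a nonempty finite set. A \emph{bordered hyperbolic surface} of type $(\Sigma,V)$ is a complete hyperbolic metric of finite area with geodesic boundary on $\Sigma\setminus V$. The interior points of $V$ are \emph{cusps}. The boundary points of $V$ are \emph{spikes}, where two boundary geodesics are asymptotic. The boundary geodesics are called \emph{sides}.

\begin{definition}(\cite{BPS,GLSW,SWGL})
Let $d$ be a polyhedral metric on $(\Sigma,V)$, obtained by gluing Euclidean triangles with vertex set $V$. Take the Delaunay decomposition of the double of $(\Sigma,d)$, and regard each cell as an ideal polygon in the Klein model of its circumdisk. This gives a cusped hyperbolic surface with an isometric reflection. Its half over $\Sigma$ is a bordered hyperbolic surface $X(d)$. (If $m=0$, no doubling is done.) Two polyhedral metrics $d,d'$ are \emph{discrete conformal} if $X(d)$ and $X(d')$ are isotopic.
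\end{definition}

\begin{definition}
Let $N$ be the Riemann sphere $\widehat\C$, a flat torus or a closed oriented hyperbolic surface. A \emph{discrete circle domain} in $N$ consists of pairwise disjoint embedded closed round disks $D_1,\dots,D_m$ and a nonempty finite subset $V$ of $\Omega=N\setminus\bigcup_j\operatorname{int}D_j$. If $N=\widehat\C$, we exclude trivial cases by requiring $2m+2|V\setminus\partial\Omega|+|V\cap\partial\Omega|>4$. An \emph{isomorphism} is a conformal map between the closed surfaces that matches the disks and the vertices.
\end{definition}

The discrete conformal class of a circle domain is read from its Delaunay tessellation. For vectors in a Minkowski space we write
$$a\cdot b=-\langle a,b\rangle,$$
so that $\HH^n$ is the future sheet of $x\cdot x=1$. A point of $\widehat\C$ is represented by a future null vector of $\R^{3,1}$. A closed round disk $D$ is represented by the unit spacelike vector $\nu_D$ with $D=\{v\mid v\cdot\nu_D\leq0\}$.

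Lift a discrete circle domain to the universal cover of $N$, which is $\widehat\C$, $\C$ or the unit disk $\mathbb D$. The vectors of the lifted vertices and disks are called \emph{sites}. A round disk $B$ is \emph{empty} if $a\cdot\nu_B\geq0$ for every site $a$. If the sites with $a\cdot\nu_B=0$ span a $3$-dimensional space, the convex cone that they generate is a \emph{face}. The faces are the cells of the weighted Delaunay tessellation, dual to the power diagram \cite{Aurenhammer}. On the sphere they are the faces of the polytope spanned by the sites, a flat polytope being counted with both of its sides. Every site is a vertex of the tessellation. A disk and a vertex on its boundary always span an edge, which we call \emph{tangent}. All other edges meet $\HH^3$.

\begin{definition}
Intersect each face with $\HH^3$, and remove the half-spaces $\{x\cdot\nu_D<0\}$ over the lifted disks. Glue the resulting polygons along their common edges and divide by $\pi_1(N)$. The result is a bordered hyperbolic surface of type $(\Omega,V)$, called the \emph{dome} of the circle domain. A polyhedral metric $d$ is \emph{discrete conformal} to the circle domain if there is an orientation preserving isometry from $X(d)$ to the dome.
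\end{definition}

\begin{remark}\label{rem:BPS}
Suppose $N=\widehat\C$ and consecutive vertices on each circle span an edge. Then the dome is a union of ideal polygons. Let $\mathcal T$ be a triangulation that refines these polygons and is also Delaunay for the double of $d$. Its shear coordinates in the dome are the logarithmic length cross-ratios of the vertices $z_i\in\C$. So the dome is isotopic to $X(d)$ exactly when $|z_i-z_j|=e^{(u_i+u_j)/2}l_{ij}$ for some $u\in\R^V$ \cite{BPS}. This is the notion of \cite{BPS,BSS}. In general, an edge of the dome may end orthogonally on the plane over a circle, just as a boundary edge may be flipped in the double.
\end{remark}

\noindent\textbf{Discrete Koebe problem.} Is every polyhedral surface with boundary discrete conformal to a discrete circle domain? If so, is the circle domain unique?

\medskip
We answer both questions affirmatively for every topological type.

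\begin{theorem}\label{main}
\
\begin{description}
\item[(a)] Every bordered hyperbolic surface admits an orientation preserving isometry onto the dome of a discrete circle domain.
\item[(b)] Every orientation preserving isometry between the domes of two discrete circle domains is induced by a unique isomorphism.
\end{description}
In particular, every compact connected oriented polyhedral surface is discrete conformal to a discrete circle domain, which is unique up to isomorphism.
\end{theorem}

\begin{remark}
If $m=0$, Theorem \ref{main} is the theorem of Rivin \cite{Rivin} for $g=0$ and the discrete uniformization theorem \cite{Fillastre,GLSW,GGLSW} for $g\geq1$. If $(g,m)=(0,1)$, it follows from Rivin's theorem by doubling. If no vertex lies on the boundary, it is the realization theorem for hyperideal polyhedra of Schlenker \cite{Schlenker} and Fillastre \cite{Fillastre}, for which Bobenko-Lutz \cite{BL} gave a variational approach. A triangulated surface has vertices on every boundary component, so that theorem never applies to it. To our knowledge, Theorem \ref{main} is new whenever there are boundary vertices and $(g,m)\neq(0,1)$. A different link between Koebe's theorem and convex surfaces, in which the disks belong to the ideal boundary of the convex set, is studied by Luo-Wu \cite{LW}.
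\end{remark}

The proof is variational. We assign a weight to each vertex and to each boundary component of $X$. The circle domain corresponds to the maximizer of an explicit concave function of the weights (Theorem \ref{variational}), and a combinatorial Ricci flow finds it (Corollary \ref{flow}).

\begin{remark}
Several ingredients are known in other settings. Voronoi decompositions of decorated hyperbolic surfaces and their dual convex hulls go back to \cite{BE,EP}; see \cite{Lutz} for closed geodesic boundary. Prescribing the areas of cells or Gauss images by a concave Kantorovich functional is the method of \cite{AHA,Oliker,Bertrand,GLSY}. In genus zero we send a vertex to infinity and impose inequality constraints, as Springborn \cite{Springborn} does for closed surfaces. The new difficulty comes from the spikes. They give tangent edges in the convex hull, and their cells can disappear at finite values of the weights.
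\end{remark}

The paper is organized as follows. Section \ref{sec2} constructs the weighted Voronoi decompositions and computes their angles. Section \ref{sec3} establishes the variational principle. Section \ref{sec4} proves Theorem \ref{main}. Section \ref{sec5} lists some open problems.

\section{Weighted Voronoi decompositions}\label{sec2}

Fix a bordered hyperbolic surface $X$ of type $(\Sigma,V)$. If $g=0$, we assume that $X$ has a cusp, choose one, and call it $\infty$. This assumption is removed in Section \ref{doubling}. Put $\kappa=0$ if $g\leq1$ and $\kappa=1$ if $g\geq2$. Let $S$ be the closed surface obtained by attaching a disk to each boundary component of $\Sigma$.

\subsection{Sites and weights}

Let $I$ be the set consisting of the cusps other than $\infty$, the spikes, and the components of $\partial\Sigma$. The components of $\partial\Sigma$ are called \emph{holes}. Put $\varepsilon_i=1$ for holes and $\varepsilon_i=0$ otherwise. Put $\sigma_i=\pi$ for spikes and $\sigma_i=2\pi$ otherwise. The Gauss-Bonnet formula gives
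\begin{equation}\label{GB}
\operatorname{Area}(X)-\sum_{i\in I}\sigma_i=
\begin{cases}-2\pi,&g=0,\\ 4\pi(g-1),&g\geq1.\end{cases}
\end{equation}

The universal cover $\wX$ is a convex subset of $\HH^2\subset\R^{2,1}$, with deck group $\Gamma$. The set $\A$ of \emph{sites} of $X$ consists of the following vectors.
\begin{itemize}
\item For each side of $\wX$, the unit spacelike vector $s$ such that $x\cdot s$ is the hyperbolic sine of the distance from $x\in\wX$ to the side.
\item For each lifted spike, with sides $s$ and $s'$, the null vector $p=(s+s')/2$.
\item For each lifted cusp other than $\infty$, a future null vector, chosen $\Gamma$-equivariantly.
\end{itemize}
Each site $a$ has an index $i(a)\in I$. If $g=0$, we also fix a $\Gamma$-orbit $\OO$ of future null vectors representing $\infty$. Otherwise $\OO=\emptyset$.

For distinct $a,b\in\A\cup\OO$ we have $a\cdot b\geq0$, with equality only for a spike and one of its two sides. For two sides, $a\cdot b\geq1$, with equality only if they meet at a spike. For any constant $c$, only finitely many sites satisfy $x\cdot a\leq c$ somewhere on a given compact subset of $\wX$.

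Let $q\in\A\cup\OO$ be null. Choose upper half-plane coordinates $(\xi,\eta)$ with $x\cdot q=1/(2\eta)$. Every site with $q\cdot a>0$ satisfies
\begin{equation}\label{halfplane}
x\cdot a=(q\cdot a)\,\frac{(\xi-\xi_a)^2+\eta^2-\rho_a^2}{\eta},
\end{equation}
where $a$ is the semicircle with center $\xi_a$ and radius $\rho_a$, or the ideal point $\xi_a$ with $\rho_a=0$. Modulo the stabilizer of $q$, only finitely many sites have $q\cdot a$ below a given bound. In particular, the radii $\rho_a$ are bounded.

A \emph{weight} is a vector $u\in\R^I$. It defines
$$P_a=e^{u_{i(a)}}a,\qquad \varphi_u(x)=\min_{a\in\A}x\cdot P_a,\qquad W_a=\{x\in\wX\mid x\cdot P_a=\varphi_u(x)\}.$$
The \emph{cells} $W_a$ are convex, and they overlap only along geodesics. Let $W_i\subset X$ be the image of the cells with index $i$. If $p$ is a spike of the hole $j$, with sides $s,s'$, then
\begin{equation}\label{spike}
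P_p=e^{u_p-u_j}\,\frac{P_s+P_{s'}}{2}.
\end{equation}
Here $u_p$ stands for $u_{i(p)}$. So $W_p$ has zero area if $u_p\geq u_j$.

If $g=0$, define $u_i^0$ by $e^{u_i^0}\min\{o\cdot a\mid o\in\OO,\ i(a)=i\}=1$. Then $u\geq u^0$ means that $o\cdot P_a\geq1$ for all $o\in\OO$ and $a\in\A$.

\begin{definition}
A weight $u$ is \emph{regular} if the following conditions hold.
\begin{description}
\item[(1)] If $g\geq2$, then $u_j<0$ for every hole $j$.
\item[(2)] If $g=0$, then $u\geq u^0$, with equality in at least one coordinate.
\item[(3)] For every spike $p$ of a hole $j$, either $u_p<u_j$, or $g=0$ and $u_p=u_j=u_p^0$.
\end{description}
A spike with $u_p=u_j$ is called \emph{thin}.
\end{definition}

\subsection{The dual decomposition}

\begin{lemma}\label{graph}
Let $u$ be regular. The boundaries between the cells project to a finite geodesic graph in the interior of $X$. Add each spike as an interior point of an edge, and add $\infty$ as a vertex if $g=0$. Then the graph defines a cell decomposition of $S$ with one face for each $i\in I$. The cell of a thin spike is a geodesic ending at $\infty$, and is counted as a thin face bounded by a loop. If $g=0$, the face $i$ has a corner at $\infty$ if and only if $u_i=u_i^0$.
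\end{lemma}
\proof
We examine the ends of $X$ using (\ref{halfplane}). A small horoball at a cusp $q\in\A$ lies in $W_q$.

At a spike $p$ of the hole $j$, take the sides to be $\xi=0$ and $\xi=1$. For large $\eta$,
$$\varphi_u=\eta^{-1}\min\{e^{u_j}\xi,\ e^{u_p}/2,\ e^{u_j}(1-\xi)\}.$$
So the spike is cut into three vertical strips. The middle one degenerates to a ray exactly when $p$ is thin.

At $o\in\OO$, for large $\eta$ the minimum is attained only by sites with $o\cdot P_a=1$. The cell of such a site is then the vertical strip on which $(\xi-\xi_a)^2-\rho_a^2$ is least. The intervals $[\xi_a-\rho_a,\xi_a+\rho_a]$ have disjoint interiors, and they touch only at spikes. So each strip contains its interval. It has positive width unless $a$ is a spike whose two sides also satisfy $o\cdot P_s=1$. By (\ref{spike}), this exception occurs exactly for thin spikes. In that case $W_p$ is the whole geodesic from $p$ to $o$, by convexity. No further cell meets this geodesic. Indeed, if $x\cdot(P_b-P_p)\geq0$ vanished at one of its points, it would vanish along it, giving $p\cdot b=0$.

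The rest of $X$ is compact, so the graph is finite. Every point of a side $s$ has a neighborhood in $W_s$, so the graph avoids $\partial X$. The interior of $W_a$, divided by the stabilizer of $a$, embeds in $X$. By convexity it is a punctured disk for a cusp, a collar for a closed side, and a disk in the other cases. The cells of the sides of a hole combine with the attached disk to form one open disk. Thus all faces are open disks.
\qed

\medskip
Let $\D_u$ be the dual cell decomposition of $S$. Its vertex set is $I$. The edge dual to the edge through a spike joins that spike to its hole, and is called \emph{tangent}. If $g=0$, the cell dual to $\infty$ is called the \emph{outer cell}, and $k_i$ denotes the number of its corners at $i$. If $g\geq1$, put $k_i=0$.

A vertex $x\in\wX$ of the lifted graph gives a timelike vector $n=x/\varphi_u(x)$. These vectors and the elements of $\OO$ are called \emph{poles}. Every pole satisfies $n\cdot P_a\geq1$ for all $a\in\A$. We call $a$ \emph{active} at $n$ if equality holds.

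The \emph{cone} of a timelike pole is generated by the vectors $P_a$ with $a$ active. Each of them spans an extreme ray, because $W_a$ has a positive angle at $x$. The sites active at $o\in\OO$ form a sequence $(a_k)_{k\in\mathbb Z}$, ordered by $\xi_a$. The \emph{cones} of $o$ are those generated by the triples $o,P_{a_k},P_{a_{k+1}}$.

\begin{lemma}\label{cones}
Let $u$ be regular. The cones have disjoint interiors and cover $\wX$. Every side of a cone that is not tangent is shared with a second cone. If cones with poles $n\neq n'$ share a side, then $n\cdot y<n'\cdot y$ in the interior of the first. The surface $X$ is determined by $\D_u$ and the Gram matrices of the generators of the cones.
\end{lemma}
\proof
On the generators of a cone with pole $n$ we have $n\cdot y\leq n'\cdot y$ for every pole $n'$. If $n'\neq n$, the inequality is strict in the interior. Hence cones with different poles have disjoint interiors. The cones of one $o\in\OO$ have disjoint interiors because of the ordering of the $\xi_a$.

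A side spanned by $P_a,P_b$ corresponds to an edge between $W_a$ and $W_b$. If this edge runs into a spike, the side is tangent and misses $\HH^2$. Otherwise the edge joins two poles, and the side is shared by cones of both. A side spanned by $o,P_{a_k}$ is shared by two consecutive cones of $o$.

The sides project to finitely many proper geodesic arcs in $X$, so the cones form a locally finite family on $\wX$. Their union therefore meets $\wX$ in a set that is open and closed, which must be $\wX$.

Finally, if a side $s$ of $\wX$ does not give a generator of a cone, then $y\cdot s\geq0$ on that cone. So the part of a cone in $\wX$ is cut out by its own generators. This proves the last statement.
\qed

\subsection{Angles and areas}

Each timelike pole $n$ determines a polygon $\Pi_n$. If $\kappa=0$, it is the convex hull of the active vectors $P_a$ in the Euclidean plane $\{n\cdot y=1\}$. We give its vertex $a$ the radius $r_a=|P_a|$, where $|P|=\langle P,P\rangle^{1/2}$.

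If $\kappa=1$, let $\R^{2,2}=\R^{2,1}\oplus\R\mathbf e$ with $\langle\mathbf e,\mathbf e\rangle=-1$, and put $Y_a=P_a+\mathbf e$. These vectors have negative norm since $u_j<0$ for holes. For active $a$ they lie in one time cone of $(n-\mathbf e)^\perp\cong\R^{2,1}$, since $\langle Y_a,Y_b\rangle<0$. Let $\Pi_n$ be the hyperbolic polygon that they span, and define $r_a$ by $\tanh r_a=|P_a|$.

In both cases the distances $d_{ab}$ between vertices of $\Pi_n$ satisfy
\begin{equation}\label{gram}
P_a\cdot P_b=
\begin{cases}
\frac12\,(d_{ab}^2-r_a^2-r_b^2),&\kappa=0,\\[4pt]
\dfrac{\cosh d_{ab}}{\cosh r_a\cosh r_b}-1,&\kappa=1.
\end{cases}
\end{equation}
Thus the polygons can be glued according to $\D_u$. A tangent edge of the hole $j$ has length $r_j$ in each polygon that contains it. Let $\Theta_i$ be the sum of the angles of the polygons at $i\in I$.

\begin{remark}
For $\kappa=0$, formula (\ref{gram}) describes a discrete conformal structure of mixed type in the sense of Glickenstein-Thomas \cite{GT}, with coefficients $\eta_{ab}=a\cdot b$. Tangent edges have $\varepsilon_i\varepsilon_j+\eta_{ij}=0$. They violate the strict inequality assumed in the rigidity theorem of Xu \cite{Xu}.
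\end{remark}

For any weight $u$, define
$$\mu_i(u)=\int_{W_i}(1+\kappa\varphi_u^2)^{-3/2}\,dA.$$

\begin{lemma}\label{angles}
If $u$ is regular, then for every $i\in I$,
$$\Theta_i+\pi k_i-2\pi=(1-\kappa\varepsilon_ie^{2u_i})^{1/2}\mu_i(u)-\sigma_i.$$
\end{lemma}
\proof
Let $\kappa=0$. Consider a vertex of $W_a$ with pole $n$ and neighboring cells $W_b,W_c$. The outward normals of the two edges are $P_b-P_a$ and $P_c-P_a$, which lie in the tangent plane $n^\perp$. So the exterior angle of $W_a$ equals the angle of $\Pi_n$ at $P_a$. A corner at $\infty$ has exterior angle $\pi$. Let $\Xi_a$ be the sum of all these exterior angles, taken modulo the stabilizer of $a$.

We apply the Gauss-Bonnet formula to $W_a$ modulo this stabilizer. For a cusp or a closed side, the quotient has Euler characteristic zero, and its area is $\Xi_a$. For a side between spikes, $W_a$ is a polygon with two further ideal vertices, and its area is again $\Xi_a$. For a spike, there is one further ideal vertex, and the area is $\Xi_a-\pi$. This includes thin spikes, for which $\Theta_i=0$ and $k_i=1$. Summing over the sides of each hole gives the formula.

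Let $\kappa=1$. The linear isomorphism $x\mapsto x-(x\cdot P_a)\mathbf e$ from $\R^{2,1}$ to $Y_a^\perp$ maps $W_a$ projectively to a polygon in the hyperbolic plane of $Y_a^\perp$. It commutes with the stabilizer of $a$ and preserves the type of each end. It sends a pole $n$ to $n-\mathbf e$. The outward normal of the edge shared with $W_b$ is the projection of $Y_b$ to $Y_a^\perp$. This is also the direction from $Y_a$ to $Y_b$ in $\Pi_n$. So the exterior angles of the image are the angles of the polygons $\Pi_n$.

The pulled back quadratic form is $\langle x,x\rangle-(x\cdot P_a)^2$. Its determinant is $1-|P_a|^2$ times that of $\langle x,x\rangle$, and its value on $W_a$ is $-(1+\varphi_u^2)$. Comparing volumes of cones, the area element of the image is
$$(1-|P_a|^2)^{1/2}(1+\varphi_u^2)^{-3/2}\,dA.$$
The Gauss-Bonnet argument now applies as before.
\qed

\section{Rigidity and deformation of weights}\label{sec3}

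Define the closed convex set
$$U=\begin{cases}\{u\geq u^0\},&g=0,\\ \R^I,&g=1,\\ \{u_j\leq0\text{ for all holes }j\},&g\geq2.\end{cases}$$
Let $F$ be a function with $F'(t)=(1+\kappa e^{2t})^{-3/2}$. For $u\in U$ put
$$H(u)=\int_X\big(F(\log\varphi_u)-F(\log\varphi_0)\big)\,dA-\sum_{i\in I}\int_0^{u_i}\frac{\sigma_i\,dt}{(1-\kappa\varepsilon_ie^{2t})^{1/2}}.$$
The first integrand is bounded by $\max_i|u_i|$, and the other integrals converge. So $H$ is continuous on $U$.

For each interior point $x$, the function $u\mapsto\log\varphi_u(x)$ is a minimum of $|I|$ affine functions, the $i$-th of the form $u_i+\text{const}$. Since $F$ is concave and increasing, $H$ is concave. For almost every $x$ the minimizing index is unique. By dominated convergence,
\begin{equation}\label{gradient}
\frac{\partial H}{\partial u_i}=\mu_i(u)-\sigma_i(1-\kappa\varepsilon_ie^{2u_i})^{-1/2}
\end{equation}
wherever the right side is finite.

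\begin{remark}
When $u_p$ passes $u_j$, the cell of the spike $p$ disappears and $\mu_p$ continues as the constant $0$. So $H$ remains concave and $C^1$ beyond the regular weights. This plays the role of the extension of angles by constants in \cite{BPS,Luo11}.
\end{remark}

\begin{theorem}\label{variational}
The function $H$ attains its maximum on $U$. The maximizer is unique, up to adding a constant vector if $g=1$. A weight $u$ is a maximizer if and only if it is regular and
\begin{equation}\label{balanced}
\Theta_i+\pi k_i\leq2\pi\ \text{ for all }i\in I,\qquad\text{with equality if }k_i=0.
\end{equation}
\end{theorem}
\proof
\emph{Existence.} Let $\delta$ be a recession direction of $U$. Put $\lambda=\min_i\delta_i$ if $\kappa=0$, and $\lambda=\min\{0,\min_i\delta_i\}$ if $\kappa=1$. By dominated convergence,
$$\lim_{t\to\infty}\frac{H(u+t\delta)}{t}=\lambda\Big(\operatorname{Area}(X)-\sum_i\sigma_i\Big)-\sum_i\sigma_i(\delta_i-\lambda).$$
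We have $\lambda\geq0$ if $g=0$ and $\lambda\leq0$ if $g\geq2$. By (\ref{GB}), the limit is negative unless $\delta=0$, or $g=1$ and $\delta$ is constant. If $g=1$, then $H$ is invariant under adding constants. Hence the maximum is attained \cite[Section 27]{Rockafellar}.

\emph{Characterization.} If $g\geq2$, then $\partial H/\partial u_j\to-\infty$ as $u_j\to0$ for a hole $j$. So a maximizer has $u_j<0$. In all cases, concavity shows that $u$ is a maximizer if and only if $\partial H/\partial u_i=0$ for every $i$, except that only $\partial H/\partial u_i\leq0$ is required when $g=0$ and $u_i=u_i^0$.

Such a weight is regular. If $g=0$, some $u_i$ equals $u_i^0$, since otherwise $\sum\mu_i=\sum\sigma_i$, contrary to (\ref{GB}). For a spike $p$ of the hole $j$, there are two possibilities. If $\mu_p=\pi$, then $u_p<u_j$. Otherwise $g=0$ and $o\cdot P_p=1$ for some $o\in\OO$, and (\ref{spike}) gives $u_p\leq u_j$. For regular weights, Lemmas \ref{graph} and \ref{angles} and formula (\ref{gradient}) turn the conditions on the derivatives into (\ref{balanced}).

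\emph{Uniqueness.} Let $u$ and $u+\delta$ be maximizers. Then $H$ is constant on the segment between them. So $t\mapsto F(\log\varphi_{u+t\delta}(x))$ is affine on $[0,1]$ for almost every $x$, and by continuity for every interior point $x$. As $F$ is concave and strictly increasing, $t\mapsto\log\varphi_{u+t\delta}(x)$ is affine too. Its slope is one of the numbers $\delta_i$ and depends continuously on $x$. Hence the slope is a constant $c$.

The weight $u+\delta/2$ is a maximizer, so it is regular and each of its cells contains an interior point $x$. For a cell with index $i$, the $i$-th affine function lies above $\log\varphi_{u+t\delta}(x)$ and touches it at $t=1/2$. Therefore $\delta_i=c$ for all $i$. If $g=0$, then $0=H(u+\delta)-H(u)=-2\pi c$. If $g\geq2$, strict concavity of $F$ gives $c=0$.
\qed

\medskip
Extend $H$ by $-\infty$ outside $U$, and let $\partial H$ be its superdifferential. We define the \emph{combinatorial Ricci flow} by
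\begin{equation}\label{ricci}
\frac{du}{dt}\in\partial H(u).
\end{equation}
At a regular weight, if the constraint on $u_i$ is not active, then $du_i/dt$ is a positive multiple of $\Theta_i-2\pi$. Changes of $\D_u$ and disappearing spikes need no separate treatment.

\begin{corollary}\label{flow}
For every initial weight in $U$, the flow (\ref{ricci}) has a unique solution for all $t\geq0$, and this solution converges to a maximizer of $H$.
\end{corollary}
\proof
The gradient flow of a proper upper semicontinuous concave function on a Euclidean space has a unique global solution from each point of its domain \cite[Chapter III]{Brezis}. It converges to a maximizer whenever one exists \cite{Bruck}. Now apply Theorem \ref{variational}.
\qed

\section{Uniformization by circle domains}\label{sec4}

\subsection{Lifting to $\R^{3,1}$}

If $\kappa=0$, let $o\in\R^{3,1}$ be a future null vector representing $\infty\in\widehat\C$. If $\kappa=1$, let $o$ be the vector of the disk $\widehat\C\setminus\mathbb D$. Consider a closed disk in $\C$ or $\mathbb D$ with center $z_i$ and radius $r_i\geq0$, a point being a disk of radius zero. Let $\wP_i$ be its vector, scaled so that $o\cdot\wP_i=1$.

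The products $\wP_i\cdot\wP_k$ are given by the right side of (\ref{gram}), also for $i=k$. Here $\mathbb D$ carries the hyperbolic metric, and the scale of the Euclidean metric on $\C$ is fixed by the choice of $o$. Projection from $o$ sends $\wP_i$ to the center $z_i$, viewed in an affine plane or in the Klein model. For a compact disk $B$ in $\C$ or $\mathbb D$ we have $o\cdot\nu_B>\kappa$.

\begin{lemma}\label{dihedral}
Let $T,T'\subset\R^{3,1}$ be $3$-dimensional polyhedral cones with a common side that meets $\HH^3$. Let $E$ be the span of this side, and suppose $o\notin E$. Suppose that $T$ and $T'$ lie weakly on opposite sides of the hyperplane $E+\R o$. If one of them lies in this hyperplane, suppose that it is on the same side of $E$ as $o$.

Unfold $T\cup T'$ isometrically into $\R^{2,1}$, and let $n,n'\in\R^{2,1}$ represent the linear form $y\mapsto o\cdot y$ on $T$ and on $T'$. Then the dihedral angle between $T$ and $T'$ that contains $o$ is less than $\pi$ if and only if $n\cdot y<n'\cdot y$ in the interior of $T$.
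\end{lemma}
\proof
The plane $E^\perp$ is Euclidean. Let $t,t'\in E^\perp$ be the unit vectors pointing into $T,T'$. Let $\beta,\beta'\in[0,\pi)$ be their angles with the component $o_\perp\neq0$ of $o$ in $E^\perp$. The dihedral angle is $\beta+\beta'$. After unfolding, $t$ and $t'$ become opposite vectors $t_0$ and $-t_0$. The form $(n'-n)\cdot y$ vanishes on $E$, and
$$(n'-n)\cdot t_0=-o\cdot(t+t')=|o_\perp|(\cos\beta+\cos\beta').$$
This is positive exactly when $\beta+\beta'<\pi$.
\qed

\subsection{Rigidity of circle domains}

Suppose $X$ is the dome of a discrete circle domain. If $g=0$, move the chosen cusp to $\infty\in\widehat\C$. The faces containing $o$ are then called \emph{vertical}. They lie over the sides of the convex hull of the centers $z_i$, which is a polygon or a segment. Subdivide the vertical faces into triangles with vertex $o$.

Unfold all faces along $\wX$ into $\R^{2,1}$. The vectors $\wP_i$ unfold to vectors $P_a=e^{u_{i(a)}}a$, which defines a weight $u$. If $g=0$, we scale $o$ so that it unfolds to the orbit $\OO$.

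\begin{proposition}\label{necessary}
The weight $u$ maximizes $H$, and its cones are the unfolded faces.
\end{proposition}
\proof
For an unfolded face $T$, let $n_T$ represent the form $o\cdot y$ on $T$. If $T$ is vertical, then $n_T\in\OO$. Otherwise $T$ comes from a compact empty disk $B$, and
$$\langle n_T,n_T\rangle=\kappa-(o\cdot\nu_B)^2<0.$$
Then $n_T$ is future timelike, since it is positive on the future timelike vectors in $T$.

We claim that $n_T\cdot P_a\geq1$ for all $a\in\A$, with equality only if $P_a$ generates a face $T'$ with $n_{T'}=n_T$.

Let $\mathcal Y$ be the convex cone generated by $\A\cup\OO$. Every generator $a$ lies on its boundary. Indeed, take $q=a$ if $a$ is null, and let $q$ be an ideal endpoint of the side $a$ otherwise. The form $y\cdot q$ is nonnegative on $\mathcal Y$ and vanishes at $a$.

Take a shortest chain $T=T_0,\dots,T_k$ of unfolded faces such that consecutive ones share a non-tangent side and $P_a$ generates $T_k$. Projectively, the faces are polygons inscribed in $\mathcal Y$. Each common side is a chord through the interior of $\mathcal Y$, and it separates the earlier faces of the chain from the later ones. By minimality, $P_a$ is not an endpoint of such a chord, so it lies strictly beyond each of them.

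Across a side containing a vector of $\OO$, the vector $n_{T_l}$ does not change. Across any other side, Lemma \ref{dihedral} and the convexity of the Delaunay tessellation give $n_{T_l}\cdot P_a>n_{T_{l+1}}\cdot P_a$. Since $n_{T_k}\cdot P_a=1$, the claim follows.

Next, $u$ is regular. If $g\geq2$, then $e^{u_j}=\tanh r_j<1$ for holes. If $g=0$, the claim for vertical faces gives condition (2). For a spike $p$, choose a face $T$ with generator $P_p$. Then (\ref{spike}) and the claim give $u_p\leq u_j$. Equality requires the linearly dependent vectors $P_s,P_p,P_{s'}$ all to satisfy $n_T\cdot P=1$. They cannot all be vertices of one convex polygon, so in this case $T$ is vertical and $u_p=u_p^0$.

By the claim, each $n_T$ is a pole, and each unfolded face is a cone of $u$. The faces cover $\wX$, and each non-tangent side of a face is shared with another face. By Lemma \ref{cones}, there are no other cones.

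By (\ref{gram}), the polygons $\Pi_n$ are congruent to the Delaunay cells spanned by the centers $z_i$. If $g\geq1$, this gives $\Theta_i=2\pi$ for all $i$. If $g=0$, it gives $\Theta_i=2\pi$ and $k_i=0$ in the interior of the convex hull. On the boundary of a convex polygon we have $\Theta_i\leq\pi$ and $k_i=1$. On a segment we have $\Theta_i=0$ and $k_i\in\{1,2\}$. So (\ref{balanced}) holds, and Theorem \ref{variational} applies.
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{main} (b), when $g\geq1$ or there is a cusp.}
Use the given isometry to identify both domes with $X$. By Proposition \ref{necessary} and Theorem \ref{variational}, the two circle domains give the same weight, after rescaling one of them if $g=1$. So the isometry maps faces to faces and preserves the Gram matrices of their generators.

By (\ref{gram}), the two Delaunay tessellations are congruent, with the same radii. If $g\geq1$, the congruence is an isometry of the closed surfaces. If $g=0$, it is a congruence of convex polygons or segments, and it extends to an orientation preserving isometry of $\C$. In either case we obtain an isomorphism that matches the vectors $o$ and $\wP_i$. It therefore induces the given isometry.

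An isomorphism that induces the identity on the dome has a lift fixing an open piece of a plane in $\HH^3$. Since this lift preserves orientation, it is the identity. This proves uniqueness.
\qed

\subsection{Existence of circle domains}

\noindent\emph{Proof of Theorem \ref{main} (a), when $g\geq1$ or there is a cusp.}
Let $u$ be a maximizer of $H$.

\emph{Step 1. The centers.} If $g\geq1$, glue the polygons $\Pi_n$ according to $\D_u$. By (\ref{balanced}), the result is a flat torus or a closed hyperbolic surface $N$. Lift the decomposition to $\C$ or $\mathbb D$.

Let $g=0$, and suppose first that some edge of $\D_u$ has the outer cell on both sides. At an endpoint $i$ of this edge, either the degree is one or $k_i\geq2$. In the second case (\ref{balanced}) gives $k_i=2$ and $\Theta_i=0$. So $i$ has degree two, and its other edge also has the outer cell on both sides. By connectedness, the $1$-skeleton of $\D_u$ is a path. We lay it out along a line in $\C$, with lengths given by (\ref{gram}).

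If there is no such edge, the same reasoning shows that $k_i\leq1$ for all $i$. The outer cell is then bounded by a simple closed curve. The polygons $\Pi_n$ form a flat disk with interior angles $2\pi$ and boundary angles at most $\pi$. Such a disk is isometric to a convex polygon in $\C$.

In all cases, each vertex $i$ of the resulting decomposition has a center $z_i$, a radius $r_i$, a closed disk or point $D_i$, and a vector $\wP_i$. For $g=0$ we choose the orientation of the layout to agree with that of $S$.

\emph{Step 2. Convexity.} Suppose we are not in the path case. By (\ref{gram}), the vectors $\wP_i$ of a cell have the same Gram matrix as the generators of the corresponding cone in $\R^{2,1}$. This matrix has signature $(2,1)$. So these vectors span a Lorentzian $3$-space $\nu_B^\perp$, where we choose the sign so that $o\cdot\nu_B>0$.

Across a non-tangent interior edge, the lifted cells form a strictly convex angle containing $o$, by Lemmas \ref{cones} and \ref{dihedral}. Consider a tangent interior edge with spike $p$. The form $y\cdot\wP_p$ vanishes on the edge. It is positive on $o$ and on the other vertices of the two adjacent cells. Here we use that, by (\ref{spike}), the two sides of $p$ cannot both be active together with $p$ at a timelike pole. So this dihedral angle is also less than $\pi$.

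Under projection from $o$, the lifted surface is thus the graph of a piecewise linear function on a convex domain that is strictly convex across every interior edge. Such a function is convex. Hence, for each cell and each vertex $k$,
\begin{equation}\label{empty}
\wP_k\cdot\nu_B\geq0,\quad\text{with equality only if $k$ is a vertex of the cell.}
\end{equation}

\emph{Step 3. Disjointness.} The cells of two sides that meet at a spike are separated by the face of that spike. So a non-tangent edge of $\D_u$ satisfies $P_a\cdot P_b>|P_a||P_b|$. By (\ref{gram}), the disks at its endpoints are disjoint. For a tangent edge, the spike lies on the circle of its hole. Each spike belongs to exactly one tangent edge. In the path case, these facts already show that the $D_i$ are disjoint, except that each spike lies on its own circle.

In the other cases, let $i\neq k$ be vertices not joined by an edge. Let $v$ be a point of $\partial D_i$, or the point $D_i$ itself if $r_i=0$. The center $z_k$ lies in the angular sector at $z_i$ of some cell, bounded by edges $il$ and $il'$. Together with (\ref{empty}), this gives
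$$\wP_k=c\wP_i+\lambda\wP_l+\lambda'\wP_{l'}+\lambda''o,\qquad\lambda,\lambda',\lambda''\geq0.$$
We have $v\cdot\wP_i=0$ and $v\cdot o>0$. The products $v\cdot\wP_l$ and $v\cdot\wP_{l'}$ are nonnegative, and at most one of them vanishes. Therefore $v\cdot\wP_k\geq0$.

Equality would put $\wP_k$ in the span of an edge of the cell at $i$. By (\ref{empty}), $k$ would then be a vertex of the cell collinear with that edge, and hence one of its endpoints. This contradicts the choice of $k$. So $v\notin D_k$. Exchanging $i$ and $k$ shows that $D_i\cap D_k=\emptyset$.

We have obtained a discrete circle domain, to which we add the vertex $\infty$ if $g=0$. Its boundary vertices are exactly the spikes.

\emph{Step 4. The dome.} By (\ref{empty}), the lifted cells are faces of this circle domain. If $g\geq1$, they are all the faces. If $g=0$, the remaining faces are the vertical ones. They are subdivided into triangles generated by $o,\wP_i,\wP_k$, one for each edge $ik$ in the boundary walk of the outer cell. These triangles have the same Gram matrices as the cones of the poles in $\OO$.

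Thus the dome and $X$ are glued in the same pattern from cones with the same Gram matrices. By Lemma \ref{cones}, there is an orientation preserving isometry between them.
\qed

\subsection{Genus zero without cusps}\label{doubling}

It remains to treat the case where $g=0$ and all points of $V$ lie on the boundary. Choose a boundary component containing a spike. The double $X^d$ of $X$ along this component has genus zero and has a cusp. So Theorem \ref{main} holds for $X^d$.

Consider a discrete circle domain $\Omega$ in $\widehat\C$, and let $\rho$ be the reflection in $\partial D_1$. Let $\Omega^d$ be the circle domain with vertices $V\cup\rho V$ and disks $D_j,\rho D_j$ for $j\geq2$. We claim that the dome of $\Omega^d$ is the double of the dome of $\Omega$.

Write $\nu=\nu_{D_1}$, and let $Q$ and $Q^d$ be the convex cones generated by the sites of $\Omega$ and $\Omega^d$. For every site $a\neq\nu$ of $\Omega$,
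$$\rho a=a+2(a\cdot\nu)\nu,\qquad a\cdot\nu\geq0.$$
So $Q^d\subset Q$. Conversely, write $y\in Q$ as $y'+\lambda\nu$, where $\lambda\geq0$ and $y'$ is a nonnegative combination of the other sites. If $y\cdot\nu\geq0$, then $\lambda\leq y'\cdot\nu$, so $y$ lies on the segment from $y'$ to $\rho y'$. Thus $Q$ and $Q^d$ agree in the half-space $\{y\cdot\nu\geq0\}$. In this half-space $y\cdot\rho\nu_{D_j}\geq y\cdot\nu_{D_j}$, so the reflected disks cause no further truncation. This proves the claim. If $m=1$ and $V\subset\partial D_1$, the dome of $\Omega$ is an ideal polygon, and the dome of $\Omega^d$ consists of its two sides.

For (a), realize $X^d$ as the dome of a circle domain. Apply (b) to this domain and its mirror image. It shows that the reflection of $X^d$ is induced by an anti-M\"obius involution $\rho$. This involution fixes a vertex, so it is the reflection in a circle. It maps each disk to a different disk, so the circle misses all the disks. Hence the circle domain has the form $\Omega^d$. By the claim, $X$ is the dome of one of its two halves.

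For (b), an isometry between the domes of $\Omega$ and $\Omega'$ extends to their doubles. There it is induced by a unique M\"obius transformation $M$. By uniqueness, $M$ conjugates one reflection to the other. It matches the corresponding halves of the domes, so it maps $\Omega$ to $\Omega'$. This completes the proof of Theorem \ref{main}.
\qed

\section{Open problems}\label{sec5}

\subsection{Convergence to the classical Koebe map}
Theorem \ref{main} assigns a circle domain to every triangulation of a bordered surface. We have not studied its behavior under refinement.

\begin{question}
Suppose a sequence of uniformly nondegenerate Delaunay triangulations approximates a compact Riemannian surface with boundary. After normalization, do the discrete circle domains converge to the classical one, and at what rate?
\end{question}

\subsection{Infinitely many boundary components}
He-Schramm \cite{HS} extended Koebe's theorem to countably connected domains. Our functional uses the finiteness of the area of $X$, so the method does not directly apply to them.

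\begin{question}
Does Theorem \ref{main} hold for locally finite polyhedral surfaces of genus zero with countably many boundary components and countably many ends?
\end{question}

\end{document}
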